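\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Short Proofs of Reconstruction and Uniqueness for
Pseudodifferential Operators with a Bandlimited Symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gr\"ochenig and Pauwels showed how to recover a pseudodifferential operator
with a bandlimited symbol from the diagonal of its Gabor matrix. We derive
their formula from the Fourier series of a single smooth function, without a
sampling theorem or a deconvolution step. The same identity shows exactly
when such a formula exists. We also reduce their uniqueness theorem for
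Gaussian windows to the Weierstrass approximation theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A multicarrier communication system sends its data on the time-frequency
shifts
\[
\pi(\lambda)g(t)=e^{2\pi i\lambda_2\cdot t}g(t-\lambda_1),\qquad
\lambda=(\lambda_1,\lambda_2)\in\Lambda=a\Z^d\times b\Z^d,
\]
of a pulse $g$, where $a,b>0$. The channel superimposes delayed and
Doppler-shifted copies of the signal. It is therefore modelled by a
pseudodifferential operator $\sigma^{KN}$ whose \emph{spreading function}
$\hat\sigma$ has compact support. The receiver sees this operator through the
\emph{channel matrix}
\[
H_{\lambda\mu}=\langle\sigma^{KN}\pi(\mu)g,\pi(\lambda)g\rangle,\qquad
\lambda,\mu\in\Lambda,
\]
and channel estimation asks for $\sigma$ when only some of the entries are
known.

The main theorem of Gr\"ochenig and Pauwels \cite[Theorem~1.1 and
Proposition~3.4]{GP} says that the diagonal entries suffice. To state it, put
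\[
Q=\Big[-\frac1{2a},\frac1{2a}\Big]^d\times\Big[-\frac1{2b},\frac1{2b}\Big]^d,
\qquad
G(\eta,u)=\int_{\R^d}g(t)\overline{g(t+u)}\,e^{-2\pi i\eta\cdot t}\,dt .
\]
The ambiguity function $G$ is written $\mathcal UV_gg$ in \cite{GP}. We prove
the theorem in the following sharp form.

\begin{theorem}\label{thm:main}
Let $g\in\cS(\R^d)$ and $\sigma\in\cS'(\R^{2d})$, and assume that
$\supp\hat\sigma$ lies in the interior of $Q$. There is a kernel
$K\in\cS(\R^{2d})$ such that
\begin{equation}\label{eq:rec}
\sigma=\sum_{\lambda\in\Lambda}H_{\lambda\lambda}\,K(\cdot-\lambda)
\qquad\text{in }\cS'(\R^{2d})
\end{equation}
if and only if $G$ has no zero on $\supp\hat\sigma$. In that case
\eqref{eq:rec} holds, with unconditional convergence, for the kernel given by
\begin{equation}\label{eq:kernel}
\hat K=(ab)^d\,\varphi/\overline G,
\end{equation}
where $\varphi\in C_c^\infty(\R^{2d})$ is any function that equals $1$ near
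$\supp\hat\sigma$ and has support in $Q\cap\{G\neq0\}$.
\end{theorem}

The support hypothesis is equivalent to that of \cite{GP}, where
$\supp\hat\sigma$ lies in a box $Q_\varepsilon$ obtained by moving the faces
of $Q$ inward by some $\varepsilon>0$. A condition on $G$ is not displayed in
\cite[Theorem~1.1]{GP}, but the precise version \cite[Proposition~3.4]{GP}
assumes that $G$ has no zero on a set containing $Q_\varepsilon$.
Theorem~\ref{thm:main} shows that a condition is needed, and it proves the
formula in every case in which the formula is true. One kernel serves all
symbols with spectrum in the interior of $\{\varphi=1\}$.

The proof in \cite{GP} has three stages. The diagonal is first identified with
the samples of the convolution of $\sigma$ with a Rihaczek distribution, the
Paley--Wiener theorem being used to justify the point values. This convolution
is then recovered by Campbell's sampling theorem for distributions \cite{Ca}.
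Finally the sampling series is deconvolved in $\cS'$. Later treatments place
the result in larger theories. Skrettingland \cite{Sk} obtains a version for
Feichtinger's algebra and its dual as a Wiener division lemma in quantum
harmonic analysis on lattices. McNulty \cite{Mc} gives metaplectic extensions,
again based on Campbell's theorem, and Garc\'ia \cite{Ga} studies average
sampling of Hilbert--Schmidt operators.

Our proof has one step. For a test function $F$, we expand
$\hat F\,\overline{\hat K}$ in its Fourier series on $Q$, multiply by $G$, and
apply $\hat\sigma$. The result is \eqref{eq:rec} tested against $F$,
convergence included. No distribution is convolved, sampled or periodized, and
the converse follows from the same identity. Fourier expansion on the spectral
side is the classical device behind sampling theorems, including those for
distributions \cite{Ca,GMH}, and the kernel \eqref{eq:kernel} is that of
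\cite{GP} up to normalization. The simplification comes from the choice of the
function to be expanded, which makes the intermediate stages unnecessary.

Our second contribution concerns \cite[Theorem~4.1]{GP}: for a Gaussian pulse
and any $a,b>0$, the full channel matrix determines a bandlimited symbol. The
original proof uses Poisson summation, a localization argument and two
Vandermonde systems. We observe that after an exponential change of variables
the entries $H_{\lambda,-\lambda}$ are, up to nonzero factors, the moments of
a compactly supported distribution. The theorem then follows from polynomial
approximation.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:rec} contains
the proof of Theorem~\ref{thm:main}, followed by its $L^2$ and $L^p$ versions.
Section~\ref{sec:unique} treats the Gaussian pulse.

\section{Preliminaries}
\label{sec:prelim}

We follow the conventions of \cite{Gr}. The \emph{Fourier transform} is
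$\hat f(\omega)=\int f(z)e^{-2\pi i z\cdot\omega}\,dz$. All brackets are
conjugate-linear in the second argument, so that
$\langle\sigma,F\rangle=\langle\hat\sigma,\hat F\rangle$. Convergence in
$\cS'$ means convergence against each Schwartz function. We write
\[
T_xf=f(\cdot-x),\qquad M_\eta f(t)=e^{2\pi i\eta\cdot t}f(t),\qquad
e_\lambda(\omega)=e^{-2\pi i\lambda\cdot\omega}.
\]
Thus $\widehat{T_\lambda K}=e_\lambda\hat K$.

The operator with \emph{Kohn--Nirenberg symbol} $\sigma$ is defined by
\[
\langle\sigma^{KN}f,h\rangle=\langle\sigma,R(h,f)\rangle,\qquad
R(h,f)(x,\xi)=h(x)\overline{\hat f(\xi)}e^{-2\pi ix\cdot\xi}.
\]
By Fourier inversion in $\xi$, the Fourier transform of $R(h,f)$ is
\begin{equation}\label{eq:A}
A(h,f)(\eta,u)=\int_{\R^d}h(t)\overline{f(t+u)}e^{-2\pi i\eta\cdot t}\,dt
=\langle h,M_\eta T_{-u}f\rangle .
\end{equation}
So the definition is equivalent to the \emph{spreading representation}
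\begin{equation}\label{eq:spread}
\langle\sigma^{KN}f,h\rangle=\langle\hat\sigma,A(h,f)\rangle .
\end{equation}
This holds for $\sigma\in\cS'$ and $f,h\in\cS$, and by continuity for
$\sigma\in L^2$ and $f,h\in L^2$. The function $G=A(g,g)$ belongs to $\cS$ if
$g\in\cS$, and it is bounded and continuous if $g\in L^2$.

Convergence in $C^\infty$ means locally uniform convergence of every
derivative. We use two elementary facts.

\begin{itemize}
\item[(A)] A compactly supported distribution acts continuously on
$C^\infty(\R^{2d})$. Its value on a function depends only on the restriction
of that function to a neighbourhood of the support \cite[Section~2.3]{Ho}.

\item[(B)] If $h\in C^\infty(\R^{2d})$ has support in $Q$, then its Fourier
series $(ab)^d\sum_{\lambda\in\Lambda}\langle h,e_\lambda\rangle e_\lambda$
converges unconditionally in $C^\infty(\R^{2d})$, and the sum equals $h$ on
$Q$.
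\end{itemize}
In (B), the series converges because the coefficients $\hat h(-\lambda)$ decay
faster than any power of $|\lambda|$. Its sum is $h$ on $Q$ because the
functions $(ab)^{d/2}e_\lambda$, $\lambda\in\Lambda$, form an orthonormal
basis of $L^2(Q)$.

\section{Reconstruction Formula}
\label{sec:rec}

We begin by writing the diagonal entries as Fourier coefficients. This is the
spectral form of the well-known identity \cite[Lemma~3.1]{GP}.

\begin{lemma}\label{lem:diag}
Let $\sigma\in\cS'$ and $g\in\cS$, or let $\sigma\in L^2$ and $g\in L^2$. Then
$H_{\lambda\lambda}=\langle\hat\sigma,Ge_\lambda\rangle$ for all
$\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
The substitution $t\mapsto t+\lambda_1$ in \eqref{eq:A} gives
\begin{equation}\label{eq:cov}
A(\pi(\lambda)g,\pi(\lambda)g)(\eta,u)
=e^{-2\pi i(\lambda_1\cdot\eta+\lambda_2\cdot u)}G(\eta,u).
\end{equation}
Now use \eqref{eq:spread}.
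\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K,F\in\cS(\R^{2d})$ be such that $\hat F\,\overline{\hat K}$ has support
in $Q$. By Plancherel's theorem,
$\langle\hat F\,\overline{\hat K},e_\lambda\rangle=\langle F,T_\lambda K\rangle$.
Hence (B) gives
\[
\sum_{\lambda\in\Lambda}\langle F,T_\lambda K\rangle\,e_\lambda
=(ab)^{-d}\,\hat F\,\overline{\hat K}\qquad\text{on }Q .
\]
Multiply by $G$ and apply $\hat\sigma$. Since $Q$ is a neighbourhood of
$\supp\hat\sigma$, (A) and Lemma~\ref{lem:diag} yield
\begin{equation}\label{eq:key}
\sum_{\lambda\in\Lambda}H_{\lambda\lambda}\,\langle T_\lambda K,F\rangle
=\langle\hat\sigma,m\hat F\rangle,
\qquad m=(ab)^{-d}\,G\,\overline{\hat K},
\end{equation}
with unconditional convergence.

Suppose that $G$ has no zero on $\supp\hat\sigma$. This compact set then lies
in the open set $\operatorname{int}Q\cap\{G\ne0\}$, so a cutoff $\varphi$ as
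in the theorem exists. The function $\hat K$ in \eqref{eq:kernel}, extended by
zero, is smooth and supported in $Q$. Thus \eqref{eq:key} holds for every
$F\in\cS$. Since $m=\overline\varphi$ equals $1$ near $\supp\hat\sigma$, its
right side is $\langle\sigma,F\rangle$. This proves \eqref{eq:rec}.

Conversely, suppose that \eqref{eq:rec} holds for some $K\in\cS$, and let
$\omega\in\operatorname{int}Q$ be a zero of $G$. By \eqref{eq:key}, we have
$\langle\hat\sigma,(1-m)\hat F\rangle=0$ whenever
$\hat F\in C_c^\infty(\operatorname{int}Q)$. Since $m(\omega)=0$, every test
function supported close enough to $\omega$ has the form $(1-m)\hat F$ with
such an $\hat F$. Hence $\omega\notin\supp\hat\sigma$.
\end{proof}

\noindent\emph{Remarks.}
1. The condition on $G$ can fail on every lattice. Take $d=1$,
$0<\tau<1/(2b)$ and a nonzero $g\in C_c^\infty(0,\tau)$. The delay
$\sigma^{KN}=T_\tau$ has $\hat\sigma=\delta_{(0,-\tau)}$, which is supported
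in the interior of $Q$. All diagonal entries vanish, because
$T_\tau\pi(\lambda)g$ and $\pi(\lambda)g$ have disjoint supports.

2. In \cite[Proposition~3.4]{GP} the cutoff is only required to equal $1$ on
the box $Q_\varepsilon\supseteq\supp\hat\sigma$, with $\varepsilon$ small.
Then $1-\varphi$ vanishes to infinite order on $\supp\hat\sigma$. A compactly
supported distribution annihilates every smooth function that vanishes to
infinite order on its support \cite[Theorem~2.3.3]{Ho}, so \eqref{eq:key}
covers these cutoffs too. The factor $(ab)^{-d}$ in the arXiv version of that
proposition should read $(ab)^d$.

3. The proof applies to any lattice in $\R^{2d}$. One replaces $Q$ by a
fundamental parallelepiped of the dual lattice and $(ab)^d$ by the covolume of
$\Lambda$.

\medskip

For completeness we also derive the two companion results
\cite[Proposition~3.3 and Theorem~3.2]{GP}. There the pulse is less regular
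and the spectrum may fill all of $Q$. The smooth cutoff is replaced by the
indicator function of $Q$, and the kernel becomes the modified sinc function
$K_0$ with
\[
\hat K_0=(ab)^d\,\mathbf 1_Q/\overline G .
\]
For Hilbert--Schmidt operators, one Fourier series again suffices. This is the
usual argument for sampling a filtered bandlimited function.

\begin{proposition}\label{prop:L2}
Let $g\in L^2(\R^d)$ and $\sigma\in L^2(\R^{2d})$. Assume that
$\supp\hat\sigma\subseteq Q$ and that $G$ has no zero on $Q$. Then
\begin{equation}\label{eq:rec0}
\sigma=\sum_{\lambda\in\Lambda}H_{\lambda\lambda}\,T_\lambda K_0,
\end{equation}
with unconditional convergence in $L^2$ and in the uniform norm.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:diag}, the Fourier series of $\hat\sigma\overline G$ in
$L^2(Q)$ is $(ab)^d\sum H_{\lambda\lambda}e_\lambda$. Multiplication by the
bounded function $\mathbf 1_Q/\overline G$ gives
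$\hat\sigma=\sum H_{\lambda\lambda}e_\lambda\hat K_0$ in $L^2(Q)$, hence also
in $L^1(Q)$. Take inverse Fourier transforms.
\end{proof}

The $L^p$ version follows by density. Only this step needs more than
elementary tools, namely the following two classical theorems.
\begin{itemize}
\item \emph{Wiener's lemma} \cite{Re}, which is used for the same purpose in
\cite{GP}: if $r\in L^1$ and $\hat r$ has no zero on $Q$, then there is
$k\in L^1$ with $\hat k\hat r=1$ on $Q$.
\item \emph{The theorem of M.~Riesz} \cite[Chapter~IV, Section~4]{St}: the
operator $P$ defined by $\widehat{Pf}=\mathbf 1_Q\hat f$ is bounded on $L^p$
for $1<p<\infty$.
\end{itemize}

\begin{proposition}\label{prop:Lp}
Let $g,\hat g\in L^1(\R^d)$ and $\sigma\in L^p(\R^{2d})$ with $1\le p<\infty$.
Assume that $\supp\hat\sigma\subseteq Q$ and that $G$ has no zero on $Q$. Then
\eqref{eq:rec0} holds with absolute and uniform convergence. The series
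converges in $L^p$ if $p>1$, and in every $L^q$ with $q>1$ if $p=1$.
\end{proposition}

\begin{proof}
Let $B^p$ be the closed subspace of $L^p$ of functions with spectrum in $Q$.
Fix $\phi\in\cS$ with $\hat\phi=1$ near $Q$, so that $\sigma=\sigma*\phi$ for
$\sigma\in B^p$. The function $\sum_\lambda|T_\lambda\phi|$ is bounded.
H\"older's inequality gives $|\sigma|^p\le C\,|\sigma|^p*|\phi|$ and
$|\sum c_\lambda T_\lambda\phi|^p\le C\sum|c_\lambda|^p|T_\lambda\phi|$.
Summing the first inequality and integrating the second, we obtain
\begin{equation}\label{eq:est}
\sup_z\big\|(\sigma(z+\lambda))_{\lambda\in\Lambda}\big\|_{\ell^p}
\le C\|\sigma\|_p,\qquad
\Big\|\sum_\lambda c_\lambda T_\lambda\phi\Big\|_p\le C\|c\|_{\ell^p}.
\end{equation}
In particular $\|\sigma\|_\infty\le C\|\sigma\|_p$ on $B^p$. Hence
$B^1\subseteq B^q$ for all $q>1$, and we may assume that $p>1$.

The function $R=R(g,g)$ lies in $L^1\cap L^\infty$, and $\hat R=G$. By
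\eqref{eq:cov} we have $R(\pi(\lambda)g,\pi(\lambda)g)=T_\lambda R$, so
$H_{\lambda\lambda}=\int\sigma(z+\lambda)\overline{R(z)}\,dz$. Minkowski's
inequality and \eqref{eq:est} give
$\|(H_{\lambda\lambda})\|_{\ell^p}\le C\|\sigma\|_p$. Wiener's lemma, applied
to $r(z)=\overline{R(-z)}$, provides $k\in L^1$ with
$\hat k=(ab)^d/\overline G$ on $Q$. For finitely supported $c$ it follows that
\[
\Big\|\sum_\lambda c_\lambda T_\lambda K_0\Big\|_p
=\Big\|P\Big(k*\sum_\lambda c_\lambda T_\lambda\phi\Big)\Big\|_p
\le C\|c\|_{\ell^p}.
\]
Thus the series in \eqref{eq:rec0} converges unconditionally in $B^p$, hence
uniformly and at each point absolutely. Its sum depends continuously on
$\sigma\in B^p$.

By Proposition~\ref{prop:L2}, the sum equals $\sigma$ when
$\sigma\in B^p\cap L^2$. It remains to see that this subspace is dense in
$B^p$. Choose $\chi\in\cS$ with $\chi(0)=1$ and $\supp\hat\chi\subseteq Q$.
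For $\sigma\in B^p$ and $0<t<1$, the function $\sigma((1-t)z)\chi(tz)$ lies in
$L^2\cap L^p$ and has spectrum in $(1-t)Q+tQ=Q$. It tends to $\sigma$ in $L^p$
as $t\to0$, by continuity of dilations and dominated convergence.
\end{proof}

Convergence in $L^1$ fails in general. Indeed, $\hat K_0$ jumps at the
boundary of $Q$, so the nonzero terms of the series are not integrable.

\section{Uniqueness Results}
\label{sec:unique}

We now drop every relation between the lattice and the size of
$\supp\hat\sigma$, and take the pulse to be Gaussian. On the diagonal,
$\hat\sigma$ was tested against $G$ times an oscillating exponential. On the
antidiagonal the exponentials are real, so they have no periods and no
aliasing occurs. The following statement contains \cite[Theorem~4.1]{GP},
where $d=1$, $\Lambda=a\Z\times b\Z$, and all entries of $H$ are assumed to
vanish.

\begin{theorem}\label{thm:gauss}
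Let $g(t)=e^{-\pi|t|^2}$, let $v_1,\dots,v_{2d}$ be a basis of $\R^{2d}$, and
let $\sigma\in\cS'(\R^{2d})$ have compactly supported Fourier transform. If
\[
H_{\lambda,-\lambda}=\langle\sigma^{KN}\pi(-\lambda)g,\pi(\lambda)g\rangle=0
\]
for all $\lambda=\sum_jn_jv_j$ with integers $n_j\ge0$, then $\sigma=0$.
\end{theorem}

\begin{proof}
Substituting $t=s-u/2$ in \eqref{eq:A}, we find
\begin{align*}
A(\pi(\lambda)g,\pi(-\lambda)g)(\eta,u)
&=e^{\pi i\eta\cdot u-\frac\pi2|u+2\lambda_1|^2}
\int_{\R^d}e^{-2\pi|s|^2}e^{-2\pi i(\eta-2\lambda_2)\cdot s}\,ds\\
&=2^{-d/2}e^{\pi i\eta\cdot u-\frac\pi2|u+2\lambda_1|^2
-\frac\pi2|\eta-2\lambda_2|^2}.
\end{align*}
The case $\lambda=0$ shows that $G$ has no zeros. Expanding the squares and
using \eqref{eq:spread} gives
\[
H_{\lambda,-\lambda}=e^{-2\pi|\lambda|^2}\langle\hat\sigma,GE_\lambda\rangle,
\qquad E_\lambda(\eta,u)=e^{2\pi(\lambda_2\cdot\eta-\lambda_1\cdot u)}.
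\]
The map $\Phi=(E_{v_1},\dots,E_{v_{2d}})$ is an invertible linear map followed
by the exponential in each coordinate. It is therefore a diffeomorphism of
$\R^{2d}$ onto $(0,\infty)^{2d}$. Since $E_\lambda=\prod_jE_{v_j}^{n_j}$, the
hypothesis says that $\langle\hat\sigma,G\cdot(q\circ\Phi)\rangle=0$ for every
polynomial $q$.

Let $\psi\in C_c^\infty(\R^{2d})$. The function $(\psi/G)\circ\Phi^{-1}$,
extended by zero, belongs to $C_c^\infty(\R^{2d})$. By the Weierstrass theorem
with derivatives, polynomials are dense in $C^\infty(\R^{2d})$
\cite[Chapter~15]{Tr}, so this function is the $C^\infty$-limit of polynomials
$q_n$. By the chain rule, $G\cdot(q_n\circ\Phi)\to\psi$ in $C^\infty$. Now (A)
gives $\langle\hat\sigma,\psi\rangle=0$, and thus $\sigma=0$.
\end{proof}

The exponential substitution is the one used in the classical proof of Lerch's
uniqueness theorem for the Laplace transform. Completeness of Gaussian
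translates on compact sets is also used by Grohs and Liehr \cite{GL} in phase
retrieval. The closest operator result is due to McNulty
\cite[Theorem~1.3]{Mc}. It implies that a Hilbert--Schmidt operator with
compactly supported \emph{Weyl symbol} is determined by the \emph{diagonal} of
its Gaussian Gabor matrix on any lattice. Composition with the reflection
$f(t)\mapsto f(-t)$ exchanges the diagonal with the antidiagonal, and compact
support of the Weyl symbol with compact support of the spreading function. For
$\sigma\in L^2$, uniqueness from the whole antidiagonal can therefore also be
deduced from his result.

\begin{thebibliography}{99}

\bibitem{Ca} L.~L. Campbell, Sampling theorem for the Fourier transform of a
distribution with bounded support, \emph{SIAM J. Appl. Math.} 16 (1968),
626--636.

\bibitem{Ga} A.~G. Garc\'ia, Average sampling in certain subspaces of
Hilbert--Schmidt operators on $L^2(\R^d)$, arXiv:2011.05871.

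\bibitem{GMH} A.~G. Garc\'ia, J.~Moro and M.~A. Hern\'andez-Medina, On the
distributional Fourier duality and its applications, \emph{J. Math. Anal.
Appl.} 227 (1998), 43--54.

\bibitem{Gr} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis},
Birkh\"auser, 2001.

\bibitem{GP} K.~Gr\"ochenig and E.~Pauwels, Uniqueness and reconstruction
theorems for pseudodifferential operators with a bandlimited Kohn--Nirenberg
symbol, \emph{Adv. Comput. Math.} 40 (2014), 49--63. Statement numbers refer
to arXiv:1204.5029.

\bibitem{GL} P.~Grohs and L.~Liehr, Injectivity of Gabor phase retrieval from
lattice measurements, \emph{Appl. Comput. Harmon. Anal.} 62 (2023), 173--193;
arXiv:2008.07238.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, 2nd ed., Springer, 1990.

\bibitem{Mc} H.~McNulty, Metaplectic quantum time--frequency analysis,
operator reconstruction and identification, arXiv:2411.01840.

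\bibitem{Re} H.~Reiter, \emph{Classical Harmonic Analysis and Locally Compact
Groups}, Clarendon Press, 1968.

\bibitem{Sk} E.~Skrettingland, Quantum harmonic analysis on lattices and Gabor
multipliers, \emph{J. Fourier Anal. Appl.} 26 (2020); arXiv:1907.00466.

\bibitem{St} E.~M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{Tr} F.~Tr\`eves, \emph{Topological Vector Spaces, Distributions and
Kernels}, Academic Press, 1967.

\end{thebibliography}

\end{document}
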